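\documentclass[onecolumn,a4paper,pra]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\boldsymbol{\zeta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title{Nonlinear threshold and amplitude of spin patterns in trapped
two-component Bose condensates after a $\pi/2$ pulse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $\pi/2$ pulse turns a trapped Bose condensate into a binary mixture out of
equilibrium, in which spin patterns can grow. Their onset has been located by
simulations and by linearizing around a substitute stationary state. We
determine it rigorously for the actual quench, in the Thomas-Fermi limit of the
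nonlinear Gross-Pitaevskii equations, for unequal intra-component interactions
and in one to three dimensions. Below a threshold fixed by the shape and
symmetry of the trap, a weak difference between these interactions leaves the
spin density small for all times. Above it, apart from possible isolated
parameter values, the same difference produces a finite spin density after a
logarithmic time. Near the threshold, the largest amplitude ever reached is the
positive root of an explicit cubic. In a one-dimensional harmonic trap of
strength $\lambda$ the threshold is
$g_{12}\simeq(g_{11}+g_{22})/2+4.9\,\lambda^{2/3}$, and an arbitrarily weak
left-right asymmetry can reduce the last term almost threefold.
\end{abstract}

\maketitle

\section{Introduction}

Mixtures of two Bose-Einstein condensates make it possible to watch spatial
order develop in an isolated quantum fluid. Demixing and spin patterns have
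been imaged in real time \cite{Hall,Mertes,Wicke} and have been the subject of
much theory (e.g., \cite{HoShenoy,Timmermans,Kasamatsu,Navarro}).

Many experiments begin with a single condensate at rest and apply a $\pi/2$
pulse, which shares the atoms equally between two hyperfine states. The two
clouds overlap perfectly but are out of equilibrium, because the
intra-component interactions $g_{11}$, $g_{22}$ and the inter-component
interaction $g_{12}$ differ slightly. One would like to know when the density
difference (spin density) becomes large, how large it becomes, and how soon.

A uniform mixture is unstable when
\begin{equation}
g_{12}^2>g_{11}g_{22}
\label{eq:uniform}
\end{equation}
\cite{HoShenoy,Timmermans}, and a trap raises this threshold
\cite{Navarro,Wen}. Vidanovi\'c, van Druten and Haque \cite{VDH} mapped out the
consequences for the $\pi/2$ protocol in a one-dimensional (1D) harmonic trap.
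They found a spatially antisymmetric instability at $g_{12}^a$ and a symmetric
one at $g_{12}^s>g_{12}^a$, and identified the second as the onset of patterns.
Their lines come from a numerical linear analysis at $g_{11}=g_{22}$, around a
stationary state that differs from the initial one, and are supported by
finite-time simulations at $g_{22}/g_{11}=1.01$. Other ratios and asymmetric
traps were left open.

The antisymmetric line is now well understood. Contreras, Pelinovsky and
Slastikov \cite{CPS} proved that domain walls bifurcate from the mixed state,
and identified the Thomas-Fermi scaling and the weighted eigenvalue problem
that locate the bifurcation. Liu, Du and Zhao \cite{LDZ} recently computed the
threshold and the quartic energy coefficient for ground and excited states.
These analyses take $g_{11}=g_{22}$ and start from stationary states. We are
not aware of a corresponding result for the symmetric line, or of rigorous
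control of the evolution after the pulse.

In this article we treat that evolution directly, with no reference state and
no assumed truncation in modes. We prove that it has a sharp nonlinear
threshold, which confirms the selection rule proposed in Ref.~\cite{VDH}. We
also obtain the amplitude of the patterns over infinite time, and their onset
time, as functions of both $g_{12}$ and $g_{22}-g_{11}$. All results concern the
mean-field equations in the Thomas-Fermi (shallow-trap) limit, which is always
taken first.

Section \ref{sec_model} introduces the model and shows what survives in this
limit. Section \ref{sec_diagram} states the three main results, proves the
all-time bound, and evaluates the threshold for harmonic and asymmetric traps.
The amplitude law is derived in Section \ref{sec_near}, and the growth above
threshold in Section \ref{sec_time}. Section \ref{sec_conclusions} lists what
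remains open.

\section{Geometry and formalism}
\label{sec_model}

We write the coupled Gross-Pitaevskii equations in dimension $d\le3$ as
\begin{equation}
i\partial_\tau\Phi_j=-\nabla^2\Phi_j+\eps^{-2}
\Big(U(y)+\sum_{k=1}^2 g_{jk}|\Phi_k|^2\Big)\Phi_j ,\qquad g_{11}=1 .
\label{eq:gp}
\end{equation}
The small parameter $\eps$ compares the healing length with the cloud size.
Ref.~\cite{VDH} uses unit-normalized fields $\psi_j(x,t)$ and the one-body
Hamiltonian $-\frac12\partial_x^2+\frac12\lambda^2x^2$. That model becomes
Eq.~\eqref{eq:gp} with $U=y^2$ under
\begin{equation}
x=Ry,\quad t=2R^2\tau,\quad \psi_j=\sqrt{3/2R}\;\Phi_j,\quad
R^3=3/\lambda^2,\quad \eps^2=\frac1{3R}=3^{-4/3}\lambda^{2/3}.
\label{eq:units}
\end{equation}
We hold fixed, as $\eps\to0$, the scaled immiscibility and buoyancy
\begin{equation}
\kappa=\frac{g_{12}-(g_{11}+g_{22})/2}{\eps^2},\qquad
\beta=\frac{g_{22}-g_{11}}{2\eps^2}.
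\end{equation}

The trap $U$ is smooth, grows like $|y|^2$, has bounded derivatives of order
two and higher, and has minimum $0$. In 1D, one continuous derivative is enough.
The cloud $\Omega=\{U<1\}$ is assumed connected, with $\nabla U\ne0$ on its
boundary. Its Thomas-Fermi density is $n=\max(1-U,0)$. We call a function
\emph{symmetric} if it is invariant under all isometries that preserve $U$. If
the trap has no symmetry, every function is symmetric.

The pulse prepares $\Phi_1=\Phi_2=\eta/\sqrt2$, where $\eta>0$ is the
one-component ground state:
\begin{equation}
\eps^2\nabla^2\eta=(U+\eta^2-\mu)\eta,\qquad \int\eta^2=\int n .
\label{eq:eta}
\end{equation}
By the standard theory in the energy space \cite{Cazenave}, the solution is
unique and global, and conserves the energy and both particle numbers. By
uniqueness it stays symmetric. Let $\rho=|\Phi|^2$ and
$\bS=\Phi^\dagger\boldsymbol\sigma\Phi$, where $\boldsymbol\sigma$ are the Pauli
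matrices. We measure the spin density $S_3=|\Phi_1|^2-|\Phi_2|^2$ by
\begin{equation}
A_\eps(\tau)^2=\frac{\int S_3^2}{\int n},\qquad
A_+=\limsup_{\eps\to0}\,\sup_{\tau\ge0}A_\eps(\tau),\qquad
A_-=\liminf_{\eps\to0}\,\sup_{\tau\ge0}A_\eps(\tau).
\end{equation}
The supremum over all times is taken \emph{before} the limit. We write
$T_\eps(a)$ for the first time at which $A_\eps=a$.

We use the notation
\begin{equation}
\av F=\frac{\int nF}{\int n},\qquad \|F\|^2=\av{|F|^2},\qquad
\cL F=-\frac1n\nabla\cdot(n\nabla F).
\end{equation}
The space $H^1_n$ consists of functions on $\Omega$ with
$\|F\|+\|\nabla F\|<\infty$, and $\cL$ is the operator associated with the form
$\|\nabla F\|^2$. Baouendi and Goulaouic \cite{BG} proved that $H^1_n$ embeds
compactly in $L^2(\Omega)$, and that $F\in H^1_n$ with
$n(\cL F+F)\in H^k(\Omega)$ implies $F\in H^{k+1}(\Omega)$. By iteration, the
eigenfunctions used below lie in $C^1(\overline\Omega)$. In 1D this also follows
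by integrating $(nF')'=-n\cL F$ from the edge. Compactness gives a constant
$\ell>0$ such that, for real symmetric $F$,
\begin{equation}
\|\nabla F\|^2\ge\ell\,\mathrm{Var}F,\qquad \mathrm{Var}F=\av{F^2}-\av F^2 .
\label{eq:poincare}
\end{equation}

We need three standard properties of $\eta$ as $\eps\to0$: $\eta^2\to n$ in
$L^1\cap L^2$, $\eta$ is uniformly bounded, and $\eta$ is uniformly positive on
compact subsets of $\Omega$. We recall the reasons. At fixed mass,
$\int(U\eta^2+\eta^4/2)$ exceeds its Thomas-Fermi value by
$\frac12\int(\eta^2-n)^2+\int_{U>1}(U-1)\eta^2$. Comparison with smooth
approximations of $\sqrt n$ therefore gives the convergence, together with
$\eps^2\int|\nabla\eta|^2\to0$ and hence $\mu\to1$. At a maximum of $\eta$,
Eq.~\eqref{eq:eta} gives $\eta^2\le\mu$. Finally, let $e$ be the lowest Dirichlet
mode of a ball inside $\Omega$, with eigenvalue $E_0$ and maximum $1$. Evaluating
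Eq.~\eqref{eq:eta} at the minimum of $\eta/e$ gives
$\eta^2\ge(\mu-\max U-\eps^2E_0)e^2$ on that ball.

Everything below rests on two exact relations. First, put $\Phi=\eta u$ and
split the kinetic energy as in Refs.~\cite{LM,CPS},
\[
\int|\nabla\Phi|^2=\int\eta^2|\nabla u|^2+\eps^{-2}\int(\mu-U-\eta^2)\rho .
\]
Since $\sum g_{jk}|\Phi_j|^2|\Phi_k|^2=\rho^2+\eps^2[(\beta+\frac\kappa2)\rho^2
-\beta\rho S_3-\frac\kappa2S_3^2]$, energy conservation reads
\begin{equation}
4\int\eta^2|\nabla u|^2+\frac2{\eps^2}\int(\rho-\eta^2)^2
=\kappa\int S_3^2+2\beta\int\rho S_3-(\kappa+2\beta)\int(\rho^2-\eta^4).
\label{eq:exactE}
\end{equation}
This includes the breathing of the total density excited by the pulse. Second,
the mean fields of the two species differ by $\kappa S_3+\beta\rho$, so that
\begin{equation}
\partial_\tau\bS+\nabla\cdot\mathbf J=(\kappa S_3+\beta\rho)\,\bS\times\be_3,
\qquad \mathbf J=2\eta^2\,\mathrm{Im}(u^\dagger\boldsymbol\sigma\nabla u).
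\label{eq:exactS}
\end{equation}

It is known formally that such systems reduce to a Landau-Lifshitz equation,
advected by the mass flow \cite{Lamacraft,Ivanov}. The following weak version
is all that we need.

\medskip
\noindent\textbf{Lemma.} \emph{Fix $\kappa,\beta$ and let $\eps_k\to0$.}

\emph{(a) For any times $\tau_k$, a subsequence of $\bS(\tau_k)$ converges in
$L^1\cap L^2$ to $n\bs$. Here $\bs=(s_1,s_2,z)$ is a symmetric unit vector field
in $H^1_n$ which satisfies, with $v=0$,}
\begin{equation}
\av z=0,\qquad \|\nabla\bs\|^2+\|v\|^2\le\kappa A^2+2\beta\av{nz},\qquad
A^2\equiv\av{nz^2}=\lim A_{\eps_k}^2 .
\label{eq:E}
\end{equation}

\emph{(b) Along a subsequence, $\bS(\tau)\to n\bs(\tau)$ in $L^1\cap L^2$
uniformly on bounded time intervals, with $\bs(0)=\be_1$. There is a velocity
field $v(y,\tau)$ such that Eq.~\eqref{eq:E} holds at almost all times and, for
every $F\in C^1(\overline\Omega)$,}
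\begin{equation}
\frac{d}{d\tau}\av{F\bs}=\av{\nabla F\cdot(v\,\bs-\bs\times\nabla\bs)}
+\av{FB\,\bs\times\be_3},\qquad B=n(\kappa z+\beta).
\label{eq:LL}
\end{equation}

\noindent\emph{Proof.} Since $|S_3|\le\rho$, the right side of
Eq.~\eqref{eq:exactE} is at most $C+C\int(\rho-\eta^2)^2$. For small $\eps$ and
all times we thus have $\int\eta^2|\nabla u|^2\le C$ and
$\int(\rho-\eta^2)^2\le C\eps^2$. As $\int\rho=\int n$, it follows that
$\rho\to n$ in $L^1\cap L^2$, uniformly in time.

Define $\bz=u^\dagger\boldsymbol\sigma u/|u|$ and
$w=2\,\mathrm{Im}(u^\dagger\nabla u)/|u|$, both zero where $u=0$. The first is a
Lipschitz function of $u$. Writing $u$ in terms of its modulus, its overall
phase and two Bloch angles, one finds
\begin{equation}
4|\nabla u|^2=|\nabla\bz|^2+|w|^2+3\big|\nabla|u|\big|^2,\qquad
\mathbf J=\eta^2(w\,\bz-\bz\times\nabla\bz).
\label{eq:zeta}
\end{equation}
On compact subsets of $\Omega$, $\bz$ is therefore bounded in $H^1$ and
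$|\bz|=\sqrt\rho/\eta\to1$. Along a subsequence, $\bz$ converges locally to a
unit field $\bs$, weakly in $H^1$, strongly in $L^2$ and almost everywhere.
Because $\bS=\eta\sqrt\rho\,\bz$ and $|\bS|=\rho$, dominated convergence gives
$\bS\to n\bs$ in $L^1\cap L^2$ on the whole space. Conservation of $\int S_3=0$
and lower semicontinuity in Eq.~\eqref{eq:exactE} prove (a).

By Eq.~\eqref{eq:exactS}, $\int F\bS$ is uniformly Lipschitz in time for each
$F\in C^1_c(\mathbb R^d)$. The Arzel\`a-Ascoli theorem and (a) then give the
uniform convergence in (b). Let $v$ be a weak limit of $w$, locally in $L^2$ of
space and time. On a compact set $\mathcal K\subset\Omega$, each term of
$\mathbf J$ in Eq.~\eqref{eq:zeta} is a strongly convergent factor $\eta^2\bz$
times a weakly convergent one, so it passes to the limit. Outside $\mathcal K$,
the integral of $|\mathbf J|$ is at most $C(\int_{\mathcal K^c}\rho)^{1/2}$, which
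is small when $\mathcal K$ nearly fills $\Omega$. This gives Eq.~\eqref{eq:LL}.
Lower semicontinuity of Eq.~\eqref{eq:exactE}, integrated over arbitrary time
intervals, gives Eq.~\eqref{eq:E} with $v$ included. \hfill$\square$

\medskip
We call the pairs $(\bs,v)$ of part (b) \emph{limit motions}. Their uniqueness
is not needed, since all our estimates hold for every one of them. Upper bounds
on $A_+$ will follow from part (a). Lower bounds on $A_-$ and onset times will
follow from part (b).

\section{Stability threshold and dynamical ``phase diagram''}
\label{sec_diagram}

Consider the quotient $\|\nabla F\|^2/\av{nF^2}$ on real symmetric functions,
and its two minima
\begin{equation}
\kappa_c=\min_{\av F=0}\frac{\|\nabla F\|^2}{\av{nF^2}},\qquad
\tilde\kappa=\min_{\av{nF}=0}\frac{\|\nabla F\|^2}{\av{nF^2}} .
\label{eq:kc}
\end{equation}
The first constraint expresses the conservation of both particle numbers, and
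$\kappa_c$ will be the threshold. The second minimum is the lowest nonzero
eigenvalue of $\cL\tilde f=\tilde\kappa n\tilde f$. Subtracting $\av{\tilde f}$
from $\tilde f$ adds $\av n\av{\tilde f}^2$ to the denominator. Hence
$\kappa_c\le\tilde\kappa$, and the \emph{seeding condition}
\begin{equation}
\kappa_c<\tilde\kappa
\label{eq:seed}
\end{equation}
holds whenever $\av{\tilde f}\neq0$.

Under this condition every minimizer $f$ for $\kappa_c$ has $\av{nf}\ne0$, so
$f$ is unique up to a factor. We fix it by $\av{nf^2}=1$ and $\av{nf}>0$. We
define $\chi$ by $\cL\chi=f$ and $\av\chi=0$, and set
\begin{equation}
c=\av{nf},\qquad \Lambda=\av{f^2|\nabla f|^2},\qquad K=\av{\chi f}.
\end{equation}
These positive constants depend only on the shape of the trap, and
$\cL f=\kappa_c(nf-c)$. The dynamical ``phase diagram'' consists of the
following three statements.

\medskip
\noindent\textbf{Result 1 (all-time bound).} \emph{For all $\kappa$ and $\beta$,}
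\begin{equation}
\tfrac{\ell}{8}A_+^3+(\kappa_c-\kappa)A_+\le2|\beta| .
\label{eq:R1}
\end{equation}
\emph{In particular, $A_+\to0$ as $\beta\to0$ for every $\kappa\le\kappa_c$.}

\medskip
\noindent\textbf{Result 2 (amplitude law).} \emph{Assume Eq.~\eqref{eq:seed}.
Let $\delta=\kappa-\kappa_c$ and $\beta\ne0$, with
$h=|\delta|^{1/2}+|\beta|^{1/3}$ sufficiently small. Then}
\begin{equation}
A_\pm=[1+O(h)]\,A_*,\qquad\text{where}\quad
\Lambda A_*^3-\delta A_*=2c|\beta|,\quad A_*>0 .
\label{eq:R2}
\end{equation}
\emph{For each fixed $0<\alpha<1$, every limit point of $T_\eps(\alpha A_*)$ as
$\eps\to0$ equals}
\begin{equation}
[1+O(h)]\int_0^{\alpha A_*}\!\sqrt{\frac{K}{W(q)}}\,dq,\qquad
W(q)=\delta q^2+2c|\beta|q-\Lambda q^4 .
\label{eq:R2T}
\end{equation}
\emph{The errors are uniform in the ratio of $\delta$ to $|\beta|^{2/3}$.}

\medskip
\noindent\textbf{Result 3 (pattern formation).} \emph{Assume
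Eq.~\eqref{eq:seed}. Let $\kappa>\kappa_c$ lie outside an exceptional set,
possibly empty, which is contained in $(\tilde\kappa,\infty)$ and has finitely
many points in any bounded interval. Then there are $a,\beta_0>0$ such that
$A_-\ge a$ whenever $0<|\beta|<\beta_0$. The limit points of $T_\eps(a)$ are
$O(\ln|\beta|^{-1})$. If a fastest unstable mode, of growth rate $\gamma$, is
seeded in the sense of Section \ref{sec_time}, they equal
$\gamma^{-1}\ln|\beta|^{-1}+O(1)$. This is always the case for
$\kappa\le\tilde\kappa$.}

\medskip
The amplitude is thus $2c|\beta|/|\delta|$ just below the threshold,
$(2c|\beta|/\Lambda)^{1/3}$ at it, and $\sqrt{\delta/\Lambda}$ just above it. The
transition is continuous, and unequal intra-component interactions round it
over a window $|\delta|\sim\Lambda^{1/3}(2c|\beta|)^{2/3}$.

\emph{Proof of Result 1.} Choose $\eps_k,\tau_k$ with
$A_{\eps_k}(\tau_k)\to A_+$ and apply part (a) of the Lemma. A unit vector field
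satisfies $|\nabla\bs|^2\ge(1+z^2)|\nabla z|^2$, and
$\|\nabla z\|^2\ge\kappa_cA^2$. For the remaining term, let $z$ and $z'$ be the
values at two independent points drawn with weight $n$. Using
$\big|z|z|-z'|z'|\big|\ge\frac12(z-z')^2$ and $\av z=0$, we get
\[
\mathrm{Var}(z|z|)\ge\tfrac18\,\mathbb E(z-z')^4
\ge\tfrac18\big[\mathbb E(z-z')^2\big]^2=\tfrac12\|z\|^4 .
\]
By Eq.~\eqref{eq:poincare},
$\av{z^2|\nabla z|^2}=\frac14\|\nabla(z|z|)\|^2\ge\frac\ell8\|z\|^4$. Since
$n\le1$, we have $|\av{nz}|\le A\le\|z\|$. Equation \eqref{eq:E} now gives
\begin{equation}
\tfrac\ell8\|z\|^4\le(\kappa-\kappa_c)A^2+2|\beta|A ,
\label{eq:quartic}
\end{equation}
and Eq.~\eqref{eq:R1} follows. \hfill$\square$

\emph{Radial traps.} The seeding condition holds for every radial trap that
increases strictly with $|y|$, including even traps in 1D. Indeed, $\tilde f$ is
the second eigenfunction of a Sturm-Liouville problem and changes sign at
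exactly one radius. If $n_0$ is the density at that radius, $(n-n_0)\tilde f$
has a fixed sign. Hence $n_0\av{\tilde f}=-\av{(n-n_0)\tilde f}\ne0$.

\emph{The 1D harmonic trap.} Here $n=1-y^2$, the symmetric functions are the
even ones, and we write $\kappa_c=\kappa_s$. We enclose $\kappa_s$ using the
integrals $I_k=\int_0^1n^k\,dy=\frac{2k}{2k+1}I_{k-1}$, with $I_0=1$, and
$\int_0^1y^2n^{k-1}dy=I_k/2k$.

The operator $\cT F=\cL^{-1}(nF-\av{nF})$ on even mean-zero functions is positive
for the inner product $\av{F'H'}$, and its largest eigenvalue is $1/\kappa_s$.
The mean-zero trial function $F=n^4-\frac{128}{231}$ has the expectation value
\[
\nu=\frac{I_{10}-2\cdot\frac{128}{231}I_6+(\frac{128}{231})^2I_2}{4I_8}
=0.046837\ldots
\]
One integration gives
\[
-n(\cT F)'=I_6\,y\Big(\tfrac1{20}n^2+\tfrac5{16}n^3+\tfrac{35}{128}n^4
+\tfrac{63}{256}n^5+\tfrac{231}{1024}n^6\Big).
\]
Hence $\|(\cT F)'\|^2/\|F'\|^2=0.0021971\ldots$, and the variance of $\cT$ in this
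state is below $3.4\times10^{-6}$.

To bound the second eigenvalue, let $P_k(y)=\int_0^yn^k$ and $P=P_1/I_1$. Any
even mean-zero $H$ can be written as
$H(y)=\int_0^1H'(y')[\mathbf 1_{y'<y}-1+P(y')]\,dy'$ for $y>0$, so
\[
\mathrm{tr}\,\cT=\int_0^1\frac{(1-P)^2P_2+P^2(I_2-P_2)}{n}\,dy
=\frac{2851}{6300}-\frac8{15}\ln2=0.082861\ldots
\]
The second eigenvalue is at most $\mathrm{tr}\,\cT-\nu$, which is less than
$\nu$. The operator $(\cT-1/\kappa_s)(\cT-\mathrm{tr}\,\cT+\nu)$ is therefore
nonnegative. Its expectation value gives Temple's inequality \cite{Temple},
$\nu\le1/\kappa_s\le\nu+3.4\times10^{-6}/(2\nu-\mathrm{tr}\,\cT)$. With
Eq.~\eqref{eq:units} we obtain
\begin{equation}
21.20<\kappa_s<21.36,\qquad
g_{12}^s\simeq\frac{g_{11}+g_{22}}2+4.92\,\lambda^{2/3}.
\label{eq:line}
\end{equation}
For the $\pi/2$ protocol in a shallow trap, this line takes the place of
Eq.~\eqref{eq:uniform}.

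Table \ref{tab} compares it with the numerical line of Ref.~\cite{VDH}, without
any fitting. It also shows the antisymmetric line, given by the minimum
$\kappa_a$ of the same quotient over odd functions. The trial function $y$ gives
$\kappa_a\le35/4<\kappa_s$, and the known numerical value is
$\kappa_a\approx7.29$ \cite{CPS,LDZ}. By Result 1, crossing $\kappa_a$ in a
symmetric trap does not produce patterns, however long one waits.

\begin{table}[tb]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\lambda$ & $g_{12}^s$, Ref.~\cite{VDH} & Eq.~\eqref{eq:line} &
$g_{12}^a$, Ref.~\cite{VDH} & $1+7.29\,\eps^2$ & $\beta$ at $g_{22}=1.01$\\
\hline\hline
$10^{-1}$ & 1.92 & 2.06 & 1.37 & 1.36 & 0.10\\ \hline
$10^{-2}$ & 1.23 & 1.228 & 1.085 & 1.078 & 0.47\\ \hline
$10^{-3}$ & 1.050 & 1.049 & 1.018 & 1.017 & 2.2\\ \hline
$10^{-4}$ & 1.011 & 1.0106 & 1.004 & 1.0036 & 10\\ \hline
$10^{-5}$ & $\approx1$ & 1.0023 & $\approx1$ & 1.0008 & 47\\ \hline
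\end{tabular}
\end{center}
\caption{Published instability lines at $g_{11}=g_{22}=1$ and the Thomas-Fermi
formulas. The last column is the scaled buoyancy in the simulations of
Ref.~\cite{VDH}.}
\label{tab}
\end{table}

Using the normalized trial function in place of $f$ gives the estimates
$c\approx0.24$, $\Lambda\approx14$ and $K\approx0.10$, which enter none of the
proofs. Extrapolated to the last row of the table, they make the rounding
window comparable to $\kappa_s$ itself. This agrees with the observation in
Ref.~\cite{VDH} that the dynamical regions cannot be distinguished in the
shallowest trap.

\emph{An asymmetric trap.} Let $U=y^2$ for $y<0$ and $U=(y/b)^2$ for $y>0$, with
$b\ne1$. No symmetry remains, so all functions compete in Eq.~\eqref{eq:kc}.
Rescaling the right half shows that
$\kappa_c\to\min(\kappa_a,\kappa_s)=\kappa_a$ as $b\to1$.

We check the seeding condition for every $b\neq1$. The flux $\cJ=n\tilde f'$
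obeys $\cJ'=-\tilde\kappa n^2\tilde f$ and is $O(n^3)$ at both edges. Since
$\tilde f$ changes sign once, we may take $\cJ>0$. For $0<y<1$ let
$\cJ_L(y)=\cJ(-y)$, $\cJ_R(y)=\cJ(by)$ and $\bar n=1-y^2$. The equation
$(\cJ'/n^2)'=-\tilde\kappa\cJ/n$ gives
\[
\Big(\frac{\cJ_L'\cJ_R-\cJ_R'\cJ_L}{\bar n^2}\Big)'
=\tilde\kappa\,(b^2-1)\frac{\cJ_L\cJ_R}{\bar n}.
\]
The bracket vanishes at $y=1$, so $\cJ_L/\cJ_R$ is strictly monotone. It equals
$1$ at $y=0$. Therefore
\[
\tilde\kappa\int n\tilde f=-\int\frac{\cJ n'}{n^2}
=-\int_0^1\frac{2y\,(\cJ_L-\cJ_R)}{\bar n^2}\,dy\ne0 .
\]
Results 2 and 3 thus apply, and an arbitrarily weak asymmetry of this kind
moves the nonlinear threshold from $\kappa_s\approx21.3$ down to about $7.3$.

\section{Dynamical features near the threshold}
\label{sec_near}

We now prove Result 2. The motion turns out to be that of a forced quartic
oscillator. Quartic normal forms are familiar from the stationary problem
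\cite{Navarro,CPS,LDZ}. Here the task is to control all other modes along the
motion, and Eq.~\eqref{eq:E} supplies that control.

A rotation by $\pi$ about $\be_1$ reverses $\beta$ in Eqs.~\eqref{eq:E} and
\eqref{eq:LL}, so we take $\beta>0$. Constants in $\lesssim$, $\asymp$ and
$O(\cdot)$ depend only on the trap, and on $\alpha$ where it appears. Relations
containing $v$ or time derivatives hold at almost all times. We write
$Q_\kappa(F,H)=\av{\nabla F\cdot\nabla H}-\kappa\av{nFH}$ and
$Q_\kappa(F)=Q_\kappa(F,F)$.

\emph{Co-rotating frame.} The overall relative phase of the two species drifts
and must be removed. If $\|\nabla\bs\|^2\le\ell/2$, Eq.~\eqref{eq:poincare} gives
$1-|\av\bs|^2\le\|\nabla\bs\|^2/\ell\le\frac12$. We then rotate $\bs$ about
$\be_3$, by an angle $-\Theta(\tau)$, so that $\av{s_2}=0$ and $\av{s_1}>0$. This
leaves Eq.~\eqref{eq:E} unchanged and replaces $B$ by $B+\dot\Theta$ in
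Eq.~\eqref{eq:LL}. Taking $F=1$ there shows that
$\dot\Theta=-\av{Bs_1}/\av{s_1}$. With $\xi=1-s_1\ge0$ it follows that
\begin{equation}
\av\xi\le\|\nabla\bs\|^2/\ell,\qquad
B+\dot\Theta=B-\av B+O(\|\nabla\bs\|^2).
\label{eq:frame}
\end{equation}
For any mean-zero pair $f,\chi\in C^1(\overline\Omega)$ with $\cL\chi=f$, put
$p=-\av{fs_2}$. Two components of Eq.~\eqref{eq:LL} become
\begin{align}
\frac d{d\tau}\av{\chi z}&=p+\av{\nabla\chi\cdot(zv+\xi\nabla s_2-s_2\nabla\xi)},
\label{eq:I}\\
\dot p&=-Q_\kappa(f,z)+\beta\av{nf}
+\av{\nabla f\cdot(\xi\nabla z-z\nabla\xi-s_2v)}-\av{f\xi(B+\dot\Theta)} .
\label{eq:II}
\end{align}

\emph{Size of the other modes.} Let $f$ again be the threshold mode. Write
$z=qf+r$ with $q=\av{\chi z}/K$, and define
\[
m=|q|+\beta,\qquad N=|\delta||q|+\beta,\qquad Y=\sqrt{mN}.
\]
Equation \eqref{eq:quartic} gives $\|z\|^2\lesssim|\delta|+\beta/\|z\|$. Since
$|q|\lesssim\|z\|$, we get $|q|^3\lesssim N$. Together with $|\delta|m\le N$ and
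$|\delta|\le h^2$, this implies
\begin{equation}
m\lesssim h,\qquad m^2\lesssim Y,\qquad N\le Y\le m,\qquad
|\delta|m\le hY,\qquad |\delta|Y\le hN .
\label{eq:scales}
\end{equation}
On symmetric mean-zero functions, $Q_{\kappa_c}$ is nonnegative and its kernel
is spanned by $f$. Since $\av{\chi r}=0$, compactness gives
$Q_{\kappa_c}(r)\gtrsim\|\nabla r\|^2$. Equation \eqref{eq:E} takes the form
\begin{equation}
\|\nabla s_1\|^2+\|\nabla s_2\|^2+\|v\|^2+Q_{\kappa_c}(r)
\le\delta A^2+2\beta\av{nz}.
\label{eq:E2}
\end{equation}
We insert $|\av{nz}|\le A\le|q|+C\|\nabla r\|$ and absorb the terms containing
$r$. The left side is then $\lesssim\delta^{}_{+}q^2+\beta|q|+\beta^2\le Y^2$,
where $\delta_+=\max(\delta,0)$. In particular $\|\nabla\bs\|\lesssim m$, so the
co-rotating frame always exists. By Eqs.~\eqref{eq:poincare} and
\eqref{eq:frame},
\begin{equation}
\|\xi\|+\|\nabla\xi\|+\|s_2\|+\|\nabla s_2\|+\|r\|+\|\nabla r\|+\|v\|\lesssim Y .
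\label{eq:rest}
\end{equation}
The constraint $|\bs|=1$ reads $2\xi=z^2+s_2^2+\xi^2$. With $\xi_0=q^2f^2/2$, it
gives
\begin{equation}
\av{|\xi-\xi_0|}\lesssim mY .
\label{eq:xi}
\end{equation}

\emph{Upper bound.} We have $\|\nabla\xi_0\|^2=\Lambda q^4$, and
$\cL\xi_0=q^2(f\cL f-|\nabla f|^2)$ is bounded by $Cq^2$. Hence
\[
\|\nabla\xi\|^2\ge2\av{\xi\,\cL\xi_0}-\|\nabla\xi_0\|^2\ge\Lambda q^4-Cm^3Y .
\]
Also $\delta A^2=\delta q^2+O(|\delta|mY)$ and
$2\beta\av{nr}-Q_{\kappa_c}(r)\le C\beta^2$. Equations \eqref{eq:scales} and
\eqref{eq:E2} therefore give
\begin{equation}
W(q)\ge-C(hY^2+\beta^2).
\label{eq:Wbound}
\end{equation}
The equation for $A_*$ shows that $A_*\lesssim h$ and $\beta\lesssim h^2A_*$, and
that
\begin{equation}
W(q)=q(A_*-q)\,G(q),\qquad G(q)=\Lambda q(q+A_*)+2c\beta/A_* .
\label{eq:factor}
\end{equation}
It also gives $|\delta|\le\Lambda A_*^2+2c\beta/A_*$, and so
\begin{equation}
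N\lesssim\max(|q|,A_*)\,G(|q|).
\label{eq:NG}
\end{equation}
If $|q|>A_*$, the right side of Eq.~\eqref{eq:Wbound} is thus at least
$-Chq^2G(|q|)$. Since $W(q)\le W(|q|)$, Eq.~\eqref{eq:factor} yields
$|q|-A_*\lesssim h|q|$. In all cases, then, $|q|\le(1+Ch)A_*$. Consequently
$Y\lesssim hA_*$ and
\begin{equation}
A=|q|+O(hA_*).
\label{eq:Aq}
\end{equation}
Only Eq.~\eqref{eq:E} was used, so part (a) of the Lemma gives
$A_+\le(1+Ch)A_*$.

\emph{Equation of motion.} Now take any limit motion. The last term of
Eq.~\eqref{eq:I} is $O(mY)$. In Eq.~\eqref{eq:II},
$-Q_\kappa(f,z)=\delta q+O(|\delta|Y)$. By Eq.~\eqref{eq:frame} and
$\cL f=\kappa_c(nf-c)$, we have $\|B+\dot\Theta-q\cL f\|\lesssim Y$. Up to
$O(Y^2)$, the last two terms of Eq.~\eqref{eq:II} are therefore
\[
q\,\av{\xi|\nabla f|^2-f\nabla f\cdot\nabla\xi-\xi f\cL f}
=2q\,\av{\xi(|\nabla f|^2-f\cL f)} ,
\]
where we integrated by parts. By Eq.~\eqref{eq:xi}, replacing $\xi$ with $\xi_0$
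costs another $O(Y^2)$. Since $\av{f^3\cL f}=3\Lambda$, the result is
$-2\Lambda q^3$. With $Y^2=mN$ and Eq.~\eqref{eq:scales} we arrive at
\begin{equation}
K\dot q=p+O(hY),\qquad \dot p=\delta q+c\beta-2\Lambda q^3+O(hN).
\label{eq:duffing}
\end{equation}
The force in the second equation is $\frac12W'(q)$. The errors are proportional
to the \emph{current} size of the motion, which is what makes Result 2 uniform.
As $|p|\lesssim Y$ and $|W'|\lesssim N$, the quantity $\mathcal E=p^2/K-W(q)$
obeys
\begin{equation}
|\dot{\mathcal E}|\lesssim hNY .
\label{eq:drift}
\end{equation}

\emph{Lower bound and onset time.} Initially $q=p=0$. Since $|\dot q|\lesssim m$,
Gronwall's inequality gives $|q|\lesssim\beta$ for $\tau\le1$. On this interval
Eq.~\eqref{eq:duffing} integrates to $p=c\beta\tau+O(h\beta)$ and
$Kq=\frac12c\beta\tau^2+O(h\beta)$. At $\tau=1$ we thus have
$q\asymp p\asymp\beta$ and $\mathcal E=O(h\beta^2)$.

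Put $\theta=1-q/A_*$. For $q(1)\le q<A_*$, Eqs.~\eqref{eq:factor} and
\eqref{eq:NG} give $W\gtrsim\theta qN\asymp\theta Y^2$. Fix a constant $L\ge1$,
and consider the maximal interval starting at $\tau=1$ on which
\[
q\ge q(1),\qquad p\ge\sqrt{KW/2},\qquad \theta\ge Lh .
\]
There $Y\lesssim\theta^{-1/2}p$, so $K\dot q=p\,[1+O(h\theta^{-1/2})]$ and $q$
increases. Equation \eqref{eq:drift} becomes
$|\dot{\mathcal E}|\lesssim hN\theta^{-1/2}\dot q$. The factor $N$ increases with
$q$, and $\int_0^q\theta^{-1/2}dq'\le2q$. Hence
\begin{equation}
|\mathcal E|\lesssim h\beta^2+hqN\lesssim(h/\theta)\,W ,
\label{eq:boot}
\end{equation}
with constants independent of $L$. We choose $L$ so large that
$|\mathcal E|\le W/4$, and then take $h$ small. The interval can now end only at
$\theta=Lh$. It does end, because $\dot q$ has a positive lower bound on it. By
Eq.~\eqref{eq:Aq} and part (b) of the Lemma, $A_-\ge(1-Ch)A_*$.

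Equation \eqref{eq:boot} also gives $d\tau=\sqrt{K/W}\,[1+O(h/\theta)]\,dq$ along
this swing. The initial interval contributes $O(1)$, both to the time and to
the integral in Eq.~\eqref{eq:R2T}. That integral is $\gtrsim1/h$, because
$W\lesssim h^2A_*^2$. Finally, Eq.~\eqref{eq:Aq} shifts its upper limit by
$O(hA_*)$. This is a relative change $O(h)$, since $W$ varies by a bounded factor
for $\alpha/2\le q/A_*\le(1+\alpha)/2$. This proves Result 2. \hfill$\square$

\section{Time scales of patterns}
\label{sec_time}

To prove Result 3 we fix $\kappa>\kappa_c$, and constants may now depend on
$\kappa$. Several modes can be unstable at once.

On symmetric mean-zero functions, use the inner product $\av{F\cL^{-1}H}$. The
inequality $\av{nF^2}\le\|\nabla F\|\av{F\cL^{-1}F}^{1/2}$ shows that $Q_\kappa$
is closed and bounded below, and its spectrum is discrete by compactness. Its
eigenfunctions $f_j$, with $\chi_j=\cL^{-1}f_j$, satisfy
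\begin{equation}
Q_\kappa(f_j,H)=\omega_j^2\av{\chi_jH},\qquad \av{\chi_jf_k}=\delta_{jk}.
\end{equation}
These are the spin modes, and the unstable ones have
$\omega_j^2=-\gamma_j^2<0$. We call a mode \emph{seeded} if $c_j=\av{nf_j}\ne0$.

\emph{Existence of a seeded unstable mode.} An unseeded mode has
$\|\nabla f_j\|^2\ge\tilde\kappa\av{nf_j^2}$ by Eq.~\eqref{eq:kc}, so it cannot be
unstable for $\kappa\le\tilde\kappa$. In that range all unstable modes are
seeded.

For larger $\kappa$ we use analytic perturbation theory. For closed symmetric
forms with a fixed domain, analytic dependence on a real parameter and compact
resolvent, the eigenvalues and normalized eigenvectors can be chosen analytic
on the whole real line (Ref.~\cite{Kato}, Theorem VII.3.9 and Sec.~VII.4).
Follow the branch $f_\kappa$ that passes through $\omega^2=0$ at $\kappa_c$. It
has $d\omega^2/d\kappa=-\av{n|f_\kappa|^2}<0$, so it is unstable for all
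$\kappa>\kappa_c$. Its coupling $\av{nf_\kappa}$ is analytic, because
$n\in H^1_n$ makes this a continuous functional for our inner product. The
coupling is nonzero at $\kappa_c$, so its zeros have no finite accumulation
point. These zeros form the exceptional set.

\emph{Reduction to finitely many modes.} Take any limit motion. For the finitely
many modes with $\omega_j^2\le0$, set $q_j=\av{\chi_jz}$ and $p_j=-\av{f_js_2}$,
and collect $\bX=(q_j,p_j,\beta)$. Write $z=\sum q_jf_j+r$. Then
$Q_\kappa(z)=\sum\omega_j^2q_j^2+Q_\kappa(r)$ with
$Q_\kappa(r)\gtrsim\|\nabla r\|^2$, and Eq.~\eqref{eq:E} gives
\begin{equation}
\|\nabla\bs\|+\|v\|\lesssim\sum_j|q_j|+|\beta| .
\end{equation}
While the right side is small, the co-rotating frame exists. Equation
\eqref{eq:E} also gives $\|\nabla\bs\|\lesssim A+|\beta|$, so that
$|\bX|\asymp A+|\beta|$. By Eq.~\eqref{eq:frame}, all nonlinear terms in
Eqs.~\eqref{eq:I} and \eqref{eq:II} are $O(|\bX|^2)$. Thus
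\begin{equation}
\dot q_j=p_j+O(|\bX|^2),\qquad
\dot p_j=-\omega_j^2q_j+c_j\beta+O(|\bX|^2),\qquad \dot\beta=0 .
\label{eq:finite}
\end{equation}

\emph{Growth.} We apply the standard invariant-cone argument. The unstable
coordinates of the linear part are $X_j^+=\gamma_jq_j+p_j+c_j\beta/\gamma_j$.
Since one of these modes is seeded, $|\bX^+(0)|\asymp|\beta|$. Let $\gamma_0$ be
the smallest growth rate. The complementary part $\bX^0$ belongs to eigenvalues
$-\gamma_j$ and $0$, so we can choose a Euclidean norm in which its linear
growth rate is at most $\gamma_0/4$. Choose $L\ge1$, independent of $\beta$, with
$|\bX^0(0)|\le L|\bX^+(0)|$.

Suppose that $|\bX^0|\le2L|\bX^+|$ and $|\bX^+|\le a_0$, where $a_0$ is small and
independent of $\beta$. Then Eq.~\eqref{eq:finite} gives
\[
\frac d{d\tau}|\bX^+|\ge\frac{\gamma_0}2|\bX^+|,\qquad\text{and}\qquad
\frac d{d\tau}|\bX^0|\le\frac{\gamma_0}2|\bX^0|\quad\text{if }|\bX^0|\ge L|\bX^+|.
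\]
The ratio $|\bX^0|/|\bX^+|$ therefore never reaches $2L$, and $|\bX^+|$ grows to
$a_0$ within a time $O(\ln|\beta|^{-1})$. At that time $A+|\beta|\gtrsim a_0$.
Part (b) of the Lemma gives $A_-\ge a$ and the stated bound on $T_\eps(a)$.

Finally, suppose that a mode $j$ with the largest rate $\gamma$ is seeded. The
linear propagator is bounded by $Ce^{\gamma\tau}$. Duhamel's formula and a
continuity argument give $|\bX|\lesssim|\beta|e^{\gamma\tau}$ as long as
$|\beta|e^{\gamma\tau}$ is below a small constant. In that range
\[
X_j^+=\frac{c_j\beta}\gamma e^{\gamma\tau}+O(\beta^2e^{2\gamma\tau}),
\]
so $A+|\beta|\asymp|\beta|e^{\gamma\tau}$. For small fixed $a$, the onset time is
therefore $\gamma^{-1}\ln|\beta|^{-1}+O(1)$. This proves Result 3.
\hfill$\square$

\section{Conclusions and Open Problems}
\label{sec_conclusions}

We have shown that, in the Thomas-Fermi limit, the $\pi/2$ protocol has a sharp
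dynamical transition at the constrained eigenvalue $\kappa_c$. This holds for
all increasing radial traps in one to three dimensions, and for any other trap
in our class that satisfies the seeding condition. It is a property of the
nonlinear evolution from the true initial state, and the bound below threshold
holds for all times.

The difference $g_{22}-g_{11}$, which in Ref.~\cite{VDH} served to select the
unstable mode, now enters quantitatively. It moves the line through the mean of
$g_{11}$ and $g_{22}$, rounds the transition over a window proportional to
$|g_{22}-g_{11}|^{2/3}$, and sets the onset time. Equations \eqref{eq:R2} and
\eqref{eq:R2T} can be tested directly on time-resolved images of the spin
density.

Several questions remain. First, we take $\eps\to0$ at fixed $\beta$ and obtain
no rate of convergence. Table \ref{tab} suggests that the line is accurate for
$\lambda\lesssim10^{-2}$, but tight traps, where the pulse excites strong
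breathing, are not covered by our proofs.

Second, the sharp statements require small $|\beta|$. For large scaled buoyancy
we have only the upper bound of Result 1. We also do not know whether the
exceptional set in Result 3 is empty for a harmonic trap.

Third, we have shown that a fixed asymmetry, however weak, can lower the
threshold to the antisymmetric line. We have not determined which pattern
appears first when both modes are unstable and the asymmetry vanishes together
with $\beta$.

Finally, quantum and thermal fluctuations can seed the antisymmetric mode even
in a symmetric trap. They should limit the time over which Result 1 describes
an experiment with $\kappa_a<\kappa<\kappa_s$. Finding that time requires going
beyond the mean-field equations.

\end{document}
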